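\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title[Asymptotic variance via Bessel's inequality]
{Asymptotic variance of the Beurling transform\\ via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astala, Ivrii, Per\"al\"a and Prause showed that the maximal asymptotic
variance of the Beurling transform satisfies $0.87913\le\Sigma^2\le1$. We
observe that the upper bound is Bessel's inequality for an explicit
orthogonal system, and we read off the lower bound from the same Laurent
expansion. Neither argument uses anything beyond orthogonality and
integration in polar coordinates. By estimating the remainder in Bessel's
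inequality, we also obtain $\Sigma^2\le0.997$, which improves Hedenmalm's
bound $\Sigma^2<1-3.21\cdot10^{-5}$.
\end{abstract}

\maketitle

\section{Introduction}

McMullen \cite{mcmullen} found that, for dynamical deformations of the unit
circle, the second order growth of Hausdorff dimension is governed by the
\emph{asymptotic variance}
\[
\sigma^2(g)=\limsup_{R\to1^+}\frac{1}{2\pi|\log(R-1)|}
\int_0^{2\pi}|g(Re^{i\theta})|^2\,d\theta
\]
of a holomorphic function $g$ outside the unit disk $\DD$. For a deformation
with Beltrami coefficient $\mu$ in $\DD$, this function is the
\emph{Beurling transform}
\[
\mathcal S\mu(z)=-\int_{\DD}\frac{\mu(w)}{(z-w)^2}\,dA(w),\qquad |z|>1,
\]
where $dA=dx\,dy/\pi$. The corresponding universal constant
\[
\Sigma^2:=\sup\{\sigma^2(\mathcal S\mu):|\mu|\le\chi_{\DD}\}
\]
was introduced by Astala, Ivrii, Per\"al\"a and Prause \cite{AIPP}, whose main
result is
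\begin{equation}\label{eq:main}
0.87913\le\Sigma^2\le1.
\end{equation}
Ivrii \cite{ivrii} later showed that the largest dimension of a
$k$-quasicircle is $1+\Sigma^2k^2+o(k^2)$ as $k\to0$.

The purpose of this note is to give a direct proof of \eqref{eq:main}. We
prove the upper bound in the following form:

\begin{theorem}\label{thm:upper}
For every $\mu\in L^2(\DD)$ and $R>1$,
\begin{equation}\label{eq:weighted}
I(R):=\frac1{2\pi}\int_0^{2\pi}|\mathcal S\mu(Re^{i\theta})|^2\,d\theta
\ \le\ \int_{\DD}\frac{|\mu(w)|^2}{R^2-|w|^2}\,dA(w).
\end{equation}
In particular, if $|\mu|\le\chi_{\DD}$, then
$I(R)\le\log\frac{R^2}{R^2-1}$ and $\sigma^2(\mathcal S\mu)\le1$.
\end{theorem}

For $1<R<2$ and $|\mu|\le\chi_\DD$, this gives
$I(R)\le\log\frac1{R-1}+\log\frac43$. It therefore contains the quantitative
estimate $I(R)\le(1+\delta)\log\frac1{R-1}+c(\delta)$ of
\cite[Theorem 4.1]{AIPP} as well.

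Two proofs of $\Sigma^2\le1$ appear in \cite{AIPP}. The first interpolates
along holomorphic motions of antisymmetric quasiconformal maps. The second
combines fractal approximation with McMullen's formula and Smirnov's
dimension bound \cite{smirnov}.

The shortest earlier proof that we know, and the closest to ours, is
Hedenmalm's duality argument \cite[Sections 2--4]{hed-zero}; see also
\cite{hed-tail}. He works with the Bergman projection $P\mu$ and pairs its
dilate with a test function $h$ on the circle. Green's formula, an identity
for dilates and the self-adjointness of $P$ turn this into a pairing of
$\mu$ with a dilate of $h'$. The latter is bounded by a weighted
Cauchy--Schwarz inequality and the Littlewood--Paley identity, and $h$ is
then specialised. This already gives $I(R)\le\log\frac{R^2}{R^2-1}$. Our
weight is his, rescaled, and our inequality is in essence the adjoint of his
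estimate for dilations. The simplification is that on the side of $\mu$
there is nothing to transfer: \emph{up to normalisation, the Laurent
coefficients of $\mathcal S\mu$ are the Fourier coefficients of $\mu$ in an
orthogonal system.} The projection, the test function and the integral
identities all drop out, and one application of Bessel's inequality remains.

The same coefficients give the other half of \eqref{eq:main}:

\begin{theorem}\label{thm:lower}
Some $\mu$ with $|\mu|\le\chi_{\DD}$ has $\sigma^2(\mathcal S\mu)>0.87913$.
\end{theorem}

The example is the shell construction of \cite[Section 5]{AIPP}, with
slightly different frequencies. We evaluate it directly, without pullbacks
or functional equations. A better lower bound is now available: the
computation for the $\{12,3\}$ tessellation in \cite{hed-fold} gives
$\Sigma^2\ge0.9476$. We do not reprove it, nor the results of \cite{AIPP} on
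Julia sets, Fuchsian groups and integral means.

Finally, we look at what is lost in Bessel's inequality. Hedenmalm
\cite{hed-zero}, using a theorem of Wennman \cite{wennman}, identified
$1-\Sigma^2$ with the discrepancy density $\rho_{\mathbb H}$ of hyperbolic
zero packing, and he proved that $\rho_{\mathbb H}>3.21\cdot10^{-5}$. We know
of no better proved bound; the conjectured one in \cite{hed-fold} is
$\rho_{\mathbb H}\ge0.0522$. A short argument shows:

\begin{theorem}\label{thm:strict}
$\Sigma^2\le0.997$.
\end{theorem}

The proof of \eqref{eq:main} is contained in Sections \ref{sec:upper} and
\ref{sec:lower}. Section \ref{sec:defect} is needed only for Theorem
\ref{thm:strict}. No result from the papers above is used in any proof.

\section{Upper bounds}\label{sec:upper}

Let $b_n=\int_{\DD}\mu(w)w^n\,dA(w)$ for $n\ge0$. Expanding the kernel in
powers of $w/z$ gives
$\mathcal S\mu(z)=-\sum_{n\ge0}(n+1)b_nz^{-n-2}$, so that
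\begin{equation}\label{eq:parseval}
I(R)=\sum_{n\ge0}(n+1)^2|b_n|^2R^{-2n-4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Extend $\mu$ by zero, and work in the $L^2$ space of the measure
$dA/(R^2-|w|^2)$ on the disk $|w|<R$. The functions
$e_n(w)=(R^2-|w|^2)\,\overline w^{\,n}$ have distinct angular frequencies,
so they are orthogonal. Moreover,
\[
\langle\mu,e_n\rangle=b_n,\qquad
\|e_n\|^2=\int_0^{R^2}(R^2-s)s^n\,ds=\frac{R^{2n+4}}{(n+1)(n+2)}.
\]
By \eqref{eq:parseval} and Bessel's inequality,
\[
I(R)\le\sum_{n\ge0}\frac{|\langle\mu,e_n\rangle|^2}{\|e_n\|^2}\le\|\mu\|^2,
\]
which is \eqref{eq:weighted}. If $|\mu|\le\chi_{\DD}$, then
$\|\mu\|^2\le\int_0^1\frac{ds}{R^2-s}=\log\frac{R^2}{R^2-1}$.
\end{proof}

\begin{remark}
The conclusion $\sigma^2(\mathcal S\mu)\le1$ only requires $|\mu|^2$ to have
mean at most $1$ on each circle $|w|=r<1$. Under this hypothesis it is sharp.
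For $\mu(w)=(1-|w|^2)\sum_{n\ge0}\sqrt{n+1}\,\overline w^{\,n}$, all these
means equal $1$, and
$I(R)=\sum_{n\ge0}\frac{n+1}{(n+2)^2}R^{-2n-4}\sim|\log(R-1)|$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $d=20$, $t=0.854$ and $r_j=t^{d^{1-j}}$. Set
\[
\mu(w)=(\overline w/|w|)^{d^j-2}\qquad\text{for } r_j\le|w|<r_{j+1},\quad j\ge1,
\]
and $\mu=0$ elsewhere. In polar coordinates, we see that $b_n=0$ unless
$n=d^j-2$ for some $j\ge1$, in which case
$b_n=\int_{r_j}^{r_{j+1}}2r^{d^j-1}dr=2d^{-j}(t-t^d)$. By \eqref{eq:parseval},
\[
I(R)=4(t-t^d)^2\sum_{j\ge1}(1-d^{-j})^2R^{-2d^j}.
\]
A term with $d^j\log R\le1$ differs from $1$ by at most
$2d^{-j}+2d^j\log R$, and these errors have a bounded sum. The other terms
add up to at most $\sum_{k\ge0}e^{-2d^k}$. Hence the series equals
$|\log(R-1)|/\log d+\mathcal O(1)$ as $R\to1^+$. Since $t^{20}<0.0425753$
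and $\log20<2.995733$,
\[
\sigma^2(\mathcal S\mu)=\frac{4(t-t^d)^2}{\log d}
>\frac{2.63364}{2.995733}>0.87913.\qedhere
\]
\end{proof}

\section{The defect in Bessel's inequality}\label{sec:defect}

If Bessel's inequality is nearly an equality for some $|\mu|\le\chi_\DD$,
then the projection of $\mu$ has modulus close to $1$ on average. We rule
this out by averaging a local obstruction over the hyperbolic plane. This
plan is Hedenmalm's \cite{hed-zero}; related arguments appear in
\cite[Section 7]{AIPP} and \cite{IK}. Our obstruction is a classical dual
form of the Schwarz--Pick inequality. We write $ds$ for normalised arc length
on the unit circle $\mathbb S^1$.

\begin{lemma}\label{lem:local}
Suppose $h$ is holomorphic near $\overline{\DD}$. Then there is a function
$k\ge0$ on $\mathbb S^1$ with $\int k\,ds=\frac{25}{16}$ and
$\int k^2ds\le(\frac{17}{9})^2$ such that
\[
|h'(0)|+\tfrac32|h(0)|\le\int_{\mathbb S^1}|h|\,k\,ds.
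\]
\end{lemma}

\begin{proof}
After rotating the variable, we may assume that $h(0)$ and $h'(0)$ lie on a
common ray from the origin. The left hand side is then the modulus of
\[
h'(0)+\tfrac32h(0)=\int_{\mathbb S^1}h(\zeta)\,\overline\zeta\,
(1+\tfrac34\zeta)^2\,ds.
\]
Take $k(e^{i\theta})=|1+\frac34e^{i\theta}|^2=\frac{25}{16}+\frac32\cos\theta$,
for which $\int k^2ds=\frac{913}{256}<(\frac{17}{9})^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Fix $|\mu|\le\chi_{\DD}$ and $R>1$. It is convenient to rescale, so norms and
inner products now refer to $d\nu=dA/(1-|z|^2)$ on $\DD$. Put $r=1/R$ and let
$\chi$ be the indicator function of the disk $|z|\le r$. We write $I=I(R)$
and $L=\|\chi\|^2=\log\frac{R^2}{R^2-1}$.

\medskip
\noindent\emph{Step 1.}
As in Section \ref{sec:upper}, the projection of $\mu(Rz)$ onto the closed
span of the functions $(1-|z|^2)\overline z^{\,n}$ is
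$(1-|z|^2)\overline{f(z)}$, where
\[
f(z)=\sum_{n\ge0}(n+1)(n+2)\,\overline{b_n}\,R^{-n-2}z^n
\]
is holomorphic for $|z|<R$. Let $u=(1-|z|^2)|f|$ and $\eta=u-\chi$. The inner
product of $\mu(Rz)$ with its projection is $\|u\|^2$, and
$|\mu(Rz)|\le\chi(z)$. Thus $I\le\|u\|^2\le\langle\chi,u\rangle$, and
expanding the square gives
\begin{equation}\label{eq:eta}
\|\eta\|^2\le L-\|u\|^2\le L-I.
\end{equation}

\medskip
\noindent\emph{Step 2.}
Let $v=(1-|z|^2)\,\bigl|(1-|z|^2)f'-2\overline zf\bigr|$. The operator
$f\mapsto(1-|z|^2)f'-2\overline zf$ sends $z^n$ to
$z^{n-1}(n-(n+2)|z|^2)$. These functions have distinct angular frequencies,
and
\[
\int_0^1x^{n-1}(1-x)\bigl(n-(n+2)x\bigr)^2dx=\frac{2}{(n+1)(n+3)},\qquad n\ge0.
\]
Since $(n+2)^2\ge(n+1)(n+3)$, comparison with \eqref{eq:parseval} shows that
\begin{equation}\label{eq:v}
\|v\|^2=2\sum_{n\ge0}\frac{(n+1)(n+2)^2}{n+3}|b_n|^2R^{-2n-4}\ge2I.
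\end{equation}

\medskip
\noindent\emph{Step 3.}
For $z\in\DD$, let $\gamma_z(\zeta)=(z+\zeta)/(1+\overline z\zeta)$, and let
\[
\mathcal A\phi(z)=\int_{\mathbb S^1}\phi(\gamma_z(\zeta/3))\,ds(\zeta)
\]
be the mean of $\phi$ over a hyperbolic circle of fixed radius centred at
$z$. We apply Lemma \ref{lem:local} to
$h(\zeta)=\frac89f(\gamma_z(\zeta/3))\,\gamma_z'(\zeta/3)$. Here
\[
|h(0)|=\tfrac89u(z),\qquad |h'(0)|=\tfrac8{27}v(z),\qquad
|h(\zeta)|=u(\gamma_z(\zeta/3))\quad\text{on }\mathbb S^1.
\]
Let $\chi_1$ be the indicator function of the disk
$|z|\le r_1:=(3r+1)/(3+r)$. If $|z|>r_1$, then $|\gamma_z(\zeta/3)|>r$ on
$\mathbb S^1$, so we always have $\chi(\gamma_z(\zeta/3))\le\chi_1(z)$.
Writing $u=\chi+\eta$ under the integral and using the Cauchy--Schwarz
inequality, we obtain
\[
\tfrac8{27}v+\tfrac43u\le\tfrac{25}{16}\chi_1
+\tfrac{17}9\bigl(\mathcal A(\eta^2)\bigr)^{1/2}.
\]
As $u\ge\chi-|\eta|$, it follows that, pointwise in $\DD$,
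\begin{equation}\label{eq:pointwise}
\tfrac8{27}v\le\tfrac{11}{48}\chi+\tfrac{25}{16}(\chi_1-\chi)
+\tfrac43|\eta|+\tfrac{17}9\bigl(\mathcal A(\eta^2)\bigr)^{1/2}.
\end{equation}

\medskip
\noindent\emph{Step 4.}
We take norms in \eqref{eq:pointwise}. First,
$1-r_1^2=8(1-r^2)/(3+r)^2\ge(1-r^2)/2$, so $\|\chi_1-\chi\|^2\le\log2$.
Next, averaging over circles of fixed hyperbolic radius is symmetric with
respect to hyperbolic area $d\lambda=dA/(1-|z|^2)^2$. We have
$d\nu=p\,d\lambda$ with $p=1-|z|^2$. Since $p\circ\gamma_z$ is superharmonic,
$\mathcal Ap\le p$, and therefore
\[
\int_\DD\mathcal A(\eta^2)\,d\nu=\int_\DD\eta^2\,\mathcal Ap\,d\lambda
\le\|\eta\|^2.
\]
Together with \eqref{eq:eta} and \eqref{eq:v}, these estimates give
\[
\tfrac8{27}\sqrt{2I}\le\tfrac{11}{48}\sqrt L+\tfrac{29}9\sqrt{L-I}+2.
\]
Divide by $\sqrt L$, and let $R\to1^+$ along a sequence on which $I/L$ tends
to $\sigma^2=\sigma^2(\mathcal S\mu)$. We find that
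\[
\tfrac{8\sqrt2}{27}\,\sigma\le\tfrac{11}{48}+\tfrac{29}9\sqrt{1-\sigma^2}.
\]
If $\sigma^2\ge0.997$, then $\sigma>0.998$ and $\sqrt{1-\sigma^2}<0.055$. The
left hand side would then exceed $0.418$, while the right hand side would be
less than $0.407$. Hence $\sigma^2(\mathcal S\mu)<0.997$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AIPP}
K.~Astala, O.~Ivrii, A.~Per\"al\"a, I.~Prause,
\textit{Asymptotic variance of the Beurling transform},
Geom. Funct. Anal. 25 (2015), no. 6, 1647--1687.

\bibitem{hed-tail}
H.~Hedenmalm, \textit{Bloch functions and asymptotic tail variance},
Adv. Math. 313 (2017), 947--990.

\bibitem{hed-zero}
H.~Hedenmalm,
\textit{Bloch functions, asymptotic variance, and geometric zero packing},
Amer. J. Math. 142 (2020), 267--321; arXiv:1602.03358.

\bibitem{hed-fold}
H.~Hedenmalm, \textit{Geometric folding and maximal asymptotic variance},
preprint, arXiv:2611.09697, 2026.

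\bibitem{ivrii}
O.~Ivrii, \textit{Quasicircles of dimension $1+k^2$ do not exist},
arXiv:1511.07240.

\bibitem{IK}
O.~Ivrii, I.~Kayumov, \textit{Makarov's principle for the Bloch unit ball},
arXiv:1605.00246.

\bibitem{mcmullen}
C.~T.~McMullen,
\textit{Thermodynamics, dimension and the Weil-Petersson metric},
Invent. Math. 173 (2008), no. 2, 365--425.

\bibitem{smirnov}
S.~Smirnov, \textit{Dimension of quasicircles},
Acta Math. 205 (2010), no. 1, 189--197.

\bibitem{wennman}
A.~Wennman,
\textit{Discrepancy densities for planar and hyperbolic zero packing},
arXiv:1605.08674.

\end{thebibliography}

\end{document}
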